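# Exact Chern Numbers and Cascades of Topological Phase Transitions in Commensurate Photonic Waveguide Arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Modulated waveguide arrays realize the generalized commensurate Aubry-André-Harper (AAH) model, in which a modulation of the hopping can produce large Chern numbers. However, its phase diagram has been known only for short periods, mostly from numerics. Here we obtain exact results for every rational frequency $p/q$ with $q\ge3$. For each gap we give $q$ explicit hopping ratios at which a simple rule fixes the Chern number, for weak and strong on-site modulation alike. We also prove that generically at most $\lfloor (q^2-1)/2\rfloor$ gap closings occur as the uniform hopping varies, and that this bound is attained at frequency $1/q$ in an open range of parameters. In particular, we determine all phases of the off-diagonal model at frequency $1/q$ for every odd $q$: the $r$-th gap from either end of the spectrum closes exactly $r$ times as the modulation grows. Finally, we give a Thouless pump that shifts the lowest band by $q-1$ cells per cycle, the largest possible value, with arbitrarily weak modulation and couplings of a single sign.

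## 1. Introduction

Waveguide arrays allow both the on-site energies and the couplings of a lattice to be engineered. When these are modulated along the array and along the propagation direction, light obeys an AAH model that is equivalent to a quantum Hall system [1,2]. Its Chern numbers can be read from the displacement of a beam in a Thouless pump [2,3].

For the diagonal AAH model at frequency $p/q$, the Chern numbers are the smallest solutions of a Diophantine equation [4], and all gaps are open except the central one for even $q$ [5]. Once the hopping is modulated, this equation fixes them only modulo $q$ [6,7]. Hatsugai and Kohmoto found that gaps then close and the Hall conductance jumps [8]. Ke *et al.* [2] computed the phase diagram at frequency $1/3$. They showed that the off-diagonal model passes from the Chern numbers $(-1,2,-1)$ to $(2,-4,2)$ at $\nu_{od}/J=4$, and reported large Chern numbers for other odd periods. Further diagrams for periods three and four appear in Refs. [9,10]. To our knowledge, neither the phases nor the number of transitions have been derived for a general period.

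The incommensurate problem is better understood. Cavicchioli recently gave an explicit test for the closed gaps of the extended Harper model at irrational flux [11]. There each gap keeps a fixed label, and the band touchings of rational flux are a separate phenomenon. This leaves the question of *which Chern number a gap of a commensurate array takes, and how often it changes*.

Here we answer the first part exactly on a family of resonance surfaces, for every $p/q$. These surfaces are the rational counterparts of the zeros of the test in Ref. [11]. On them a commensurate gap generically stays open, and we determine its Chern number. Combining this rule with a bound on the number of gap closings, we obtain the complete sequence of phases at frequency $1/q$, of which the transition in Ref. [2] is the first case. All proofs are given in the supporting information.

## 2. Model

We use the Hamiltonian of Ref. [2],

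$$
\hat H=\sum_j t_j\,(c_j^\dagger c_{j+1}+\mathrm{h.c.})+\sum_j V_j\,c_j^\dagger c_j ,\tag{1}
$$

with $t_j=-J+\nu_{od}\cos(2\pi\beta j+k_y+\delta\phi)$ and $V_j=\nu_d\cos(2\pi\beta j+k_y)$. Here $\beta=p/q$ is in lowest terms, $0<p<q$ and $q\ge3$. A shift of $k_y$ by $\pi$ reverses both modulations, so we take $\nu_{od}>0$ and use it as the unit of energy. With $x=k_y+\delta\phi-\pi\beta$ and $x_j=x+2\pi\beta j$,

$$
t_j=\cos(x_j+\pi\beta)-a,\qquad V_j=2\,\mathrm{Re}\,(b\,e^{ix_j}),\qquad
a=\frac{J}{\nu_{od}},\qquad b=\frac{\nu_d}{2\nu_{od}}\,e^{i(\pi\beta-\delta\phi)}.\tag{2}
$$

We write $b$ in elliptic coordinates,

$$
b=\cosh(\eta-i\zeta),\qquad \eta\ge0,\qquad |b\pm1|=\cosh\eta\pm\cos\zeta .\tag{3}
$$

The finitely many values $b=\cos(\pi m/q)$, with integer $m$, are called *exceptional*. The off-diagonal model has $\eta=0$ and $\zeta=\pi/2$, and it is not exceptional when $q$ is odd.

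The Bloch matrix $h(k_x,x)$ acts on $q$ sites and has $h_{j,j+1}=t_je^{ik_x}$. Let $E_1\le\dots\le E_q$ be its eigenvalues and $u^{(n)}$ its eigenvectors. Gap $r$ is open if $E_r<E_{r+1}$ throughout the zone, and its Chern number is then

$$
\sigma_r=\frac1{2\pi}\int_0^{2\pi/q}\!dk_x\int_0^{2\pi}\!dk_y\,
(\partial_{k_y}\mathcal A_{k_x}-\partial_{k_x}\mathcal A_{k_y}),\qquad
\mathcal A_k=i\sum_{n\le r}\langle u^{(n)}|\partial_k u^{(n)}\rangle .\tag{4}
$$

An isolated band has $\mathcal C_r=\sigma_r-\sigma_{r-1}$, where $\sigma_0=\sigma_q=0$. With this sign, $\mathcal C_r$ is the displacement per cycle in unit cells.

Define $n_r\in\{1,\dots,q-1\}$ by $p\,n_r\equiv r \pmod q$. The Diophantine equation states that $\sigma_r\equiv-n_r\pmod q$ [4,6]. A count of edge states gives $|\sigma_r|<q$ (Sec. S5), so the problem is to decide between

$$
\sigma_r=-n_r\qquad\text{and}\qquad\sigma_r=q-n_r .\tag{5}
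$$

## 3. Topological phase transitions

The two values in Eq. (5) have a simple meaning in a deep potential. Whenever the $r$-th and $(r+1)$-th lowest sites cross in energy, a particle tunnels either $n_r$ sites to the left or $q-n_r$ sites to the right. The two routes together use each of the $q$ bonds of a cell once. At the crossing, the $l$-th bond has hopping $a_l-a$, where

$$
a_l=-\cos\!\Big[\zeta+\frac{\pi}{q}\big(r+(2l-1)p\big)\Big],\qquad l=1,\dots,q .\tag{6}
$$

We call $a_l$ a *right resonance* of gap $r$ if $l\le q-n_r$, and a *left resonance* otherwise. At such a value of $a$ the corresponding route is broken, and the particle should take the other one. Our first result is that this picture gives the exact answer at every depth of the potential, including zero.

**Theorem 1.** *Let $b$ be non-exceptional and let $a$ be a resonance of gap $r$.*

1. *If $a$ is only a right resonance, the gap is open and $\sigma_r=-n_r$.*
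2. *If $a$ is only a left resonance, the gap is open and $\sigma_r=q-n_r$.*
3. *If $a$ is both, the gap is closed.*

The $q$ resonances are distinct unless $q\zeta/\pi$ is an integer. Reversing $\zeta$ maps $l$ to $1-n_r-l$ modulo $q$, which preserves both groups, so the rule depends on $b$ only through $\cos\zeta$. For generic $b$, every gap therefore takes both of its allowed values as $J$ varies.

A gap must close between two resonances of opposite type. The second result limits the number of closings.

**Theorem 2.** *Fix $b$ with $q\zeta/\pi\notin\mathbb Z$, and let $a$ run over the real line. There are at most $\lfloor (q^2-1)/2\rfloor$ pairs $(a,r)$ for which gap $r$ is closed. Equality holds if $p=1$ and*

$$
|\cos\zeta|<\sin\frac{\pi}{2q}\quad(q\text{ odd}),\qquad\quad 0<|\cos\zeta|<\sin\frac{\pi}{q}\quad(q\text{ even}).\tag{7}
$$

*In that case each gap closes exactly once between any two of its resonances that are neighbours on the $a$ axis and have opposite type. It closes nowhere else.*

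Under condition (7), the two theorems give every phase of every gap. For odd $q$ the condition holds for all $\delta\phi$ when $|\nu_d|<2\nu_{od}\sin(\pi/2q)$, and for all $\nu_d$ when $\delta\phi=\pi\beta\pm\pi/2$.

We now take the off-diagonal model with $\beta=1/q$ and odd $q$. The resonances of every gap are $J/\nu_{od}=\sin(\pi m/q)$ with $|m|<q/2$. For $r<q/2$, the left resonances are $m=-r+1,-r+3,\dots,r-1$. Hence, for $J>0$, **gap $r$ closes exactly $r$ times**, once in each interval

$$
\sin\frac{\pi m}{q}<\frac{J}{\nu_{od}}<\sin\frac{\pi(m+1)}{q},\qquad m=0,1,\dots,r-1 .\tag{8}
$$

As $\nu_{od}/J$ grows from zero, its Chern number runs through $-r,\ q-r,\ -r,\dots$, and ends at whichever of the two values is even. By chiral symmetry gap $q-r$ closes at the same points, and $\sigma_{q-r}=-\sigma_r$. The lower half of the spectrum thus has $(q^2-1)/8$ transitions, counted gap by gap. For $q=3$ there is one, as found in Ref. [2]. The table lists band Chern numbers given by Theorem 1.

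| $\beta$ | $J/\nu_{od}$ | $(\mathcal C_1,\dots,\mathcal C_q)$ |
|---|---|---|
| $1/3$ | $\sin(\pi/3)$ | $(-1,2,-1)$ |
| $1/3$ | $0$ | $(2,-4,2)$ |
| $1/5$ | $\sin(2\pi/5)$ | $(-1,-1,4,-1,-1)$ |
| $1/5$ | $\sin(\pi/5)$ | $(-1,4,-6,4,-1)$ |
| $1/5$ | $0$ | $(4,-6,4,-6,4)$ |
| $2/5$ | $\sin(2\pi/5)$ | $(-3,2,2,2,-3)$ |
| $2/5$ | $\sin(\pi/5)$ | $(2,-3,2,-3,2)$ |

As a check, the boundaries for $\beta=1/3$ can be found in closed form (Sec. S5; see also Ref. [9]). The first gap closes when

$$
4a\,|b-1|=1-4\,\mathrm{Re}\,b\qquad\text{or}\qquad 4a\,|b+1|=-1-4\,\mathrm{Re}\,b ,\tag{9}
$$

and the second at the opposite values of $a$. For $\delta\phi=0$, the case computed in Ref. [2], these curves are

$$
4J^2\,(\nu_d^2\mp2\nu_d\nu_{od}+4\nu_{od}^2)=\nu_{od}^2\,(\nu_{od}\mp\nu_d)^2 .\tag{10}
$$

They give $\nu_{od}=4|J|$ at $\nu_d=0$. For $b=-a=1/(2t')$, Eq. (9) has the root $t'=2-\sqrt3\approx0.268$, which is the critical diagonal hopping of Ref. [8].

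## 4. Large Chern numbers in Thouless pumping of light

Let $k_y$ increase slowly by $2\pi$ along the propagation direction. A beam prepared in a Wannier state of an isolated band then moves by $q\,\mathcal C_r$ waveguides [2,3]. By Eq. (8), the phases of the off-diagonal array with $\beta=1/q$ that are absent at weak modulation all require $\nu_{od}>|J|$. The couplings must then change sign during the cycle, which evanescent coupling does not readily allow.

This obstacle can be avoided. For $\delta\phi=\pi\beta$ the parameter $b$ is real, and exchanging position and momentum maps $(a,b)$ to $(-b,-a)$ without changing any Chern number (Sec. S5). Applying Theorem 1 to the image, which has $\zeta=\pi$, gives the following.

**Corollary.** *Let $\delta\phi=\pi\beta$, let $0<\nu_{od}<J$, and let*

$$
\nu_d=-2\nu_{od}\cos\!\Big[\frac{\pi}{q}\big(r+(2l-1)p\big)\Big],\qquad 1\le l\le q.\tag{11}
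$$

*Then gap $r$ is open. Its Chern number is $-n_r$ if $l\le q-n_r$, and $q-n_r$ otherwise.*

All couplings now have the same sign, and either allowed Chern number of any gap can be selected by the ratio $\nu_d/\nu_{od}$. In particular, $\beta=1/q$ and $\nu_d=-2\nu_{od}$ give $\mathcal C_1=q-1$. The beam then moves by $q(q-1)$ waveguides per cycle, in the direction opposite to the motion of the potential. By Eq. (5), the lowest band admits no larger displacement.

Weaker modulation requires a longer device, because the gap shrinks. For $q=3$ the first gap of this pump is exactly

$$
G_1=\tfrac32\Big(\sqrt{J^2+2\nu_{od}^2}-J\Big),\tag{12}
$$

which is about $0.34J$ at $\nu_{od}=J/2$. The required phase $\delta\phi=\pi/3$ is the one that Ref. [2] derived for a refractive-index modulation. These statements concern the tight-binding model in the adiabatic limit.

## 5. Summary and discussion

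We have determined the Chern numbers of the generalized commensurate AAH model on explicit resonance surfaces, for every rational frequency with $q\ge3$. We have also bounded the number of gap closings. At frequency $1/q$ the resonances force exactly as many transitions as the bound permits, which fixes the whole sequence of phases under condition (7). The same rule yields pumps with maximal Chern number and couplings of one sign.

Some questions remain open. For general $p$, or outside condition (7), we obtain lower and upper bounds on the number of transitions but not its exact value. For $q>3$ we locate the transitions in explicit intervals, not in closed form. The purely off-diagonal model with even $q$ is exceptional and is not covered.

## Supporting information

### S1. Criterion for a closed gap

We call a cyclic tridiagonal matrix a *ring*, and the argument of the product of its hoppings its *flux*. We use three standard facts about a Hermitian ring of $q$ sites [12].

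- Its characteristic polynomial depends on the flux only through the term $-2\,\mathrm{Re}(\text{product of hoppings})$.
- The difference $E_{r+1}-E_r$ is smallest at flux $\pi(q-r)$ modulo $2\pi$.
- If no hopping vanishes, this difference can be zero only at that flux.

The matrix $h$ is a ring with real $t_j$. Hence $E_{r+1}-E_r$ attains its minimum at $\theta\equiv qk_x\in\{0,\pi\}$.

In the basis of plane waves $e^{i\kappa j}$, with $\kappa\in k_x+2\pi\beta\mathbb Z$, the matrix $h$ is again a ring. Its on-site energies are $-2a\cos\kappa$, and the amplitude from $\kappa$ to $\kappa+2\pi\beta$ is

$$
e^{ix}(b+\cos\lambda),\qquad \lambda=\kappa+\pi\beta .\tag{S1}
$$

Its flux takes every value as $x$ varies. For $\theta\in\{0,\pi\}$ all $\lambda$ are multiples of $\pi/q$, so no amplitude vanishes when $b$ is non-exceptional.

Let $K_r(\theta)$ be the ring with these on-site energies, with hoppings of modulus $|b+\cos\lambda|$, and with flux $\pi(q-r)$. It follows that *gap $r$ is closed if and only if $E_r=E_{r+1}$ for $K_r(0)$ or $K_r(\pi)$.*

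We also need the Chambers relation [13]. The two ring forms show that all terms of $\det(E-h)$ that depend on $k_x$ or $x$ are independent of $E$. Moreover, $\prod_\lambda(b+\cos\lambda)=2^{1-q}[T_q(b)-(-1)^q\cos q\lambda]$, where $T_q$ is the Chebyshev polynomial. Averaging over $k_x$ therefore gives

$$
\langle\det(E-h)\rangle_{k_x}=P(E)-2^{2-q}\,\mathrm{Re}\big[T_q(b)\,e^{iqx}\big],\tag{S2}
$$

with $P$ independent of $x$.

### S2. At a resonance, gap closing does not depend on $\eta$

We replace $K_r$ by a similar, non-Hermitian chain in which a bond breaks. Regrouping the factors of a Harper bond is a known device [11,14], as is the splitting into even and odd sectors [15].

Write $n=n_r$, fix $x=\pi+\pi r/q$, and define

$$
(G\psi)_j=2\cosh\eta\,\cos x_j\,\psi_j+f(x_j+\pi\beta)\,\psi_{j+1}+g(x_j-\pi\beta)\,\psi_{j-1},\tag{S3}
$$

where $f(\xi)=\cos(\xi+\zeta)-a$ and $g(\xi)=f(-\xi)$. Let $G(\theta)$ be its restriction to sequences with $\psi_{j+q}=e^{i\theta}\psi_j$, for $\theta\in\{0,\pi\}$.

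**Similarity.** On plane waves, $G(\theta)$ has on-site energies $-2a\cos\kappa$. Its forward and backward amplitudes are $e^{\pm ix}[\cosh\eta+\cos(\lambda\pm\zeta)]$. The brackets are non-negative, and

$$
[\cosh\eta+\cos(\lambda+\zeta)]\,[\cosh\eta+\cos(\lambda-\zeta)]=|b+\cos\lambda|^2>0 .\tag{S4}
$$

The set of $\lambda$ is symmetric under $\lambda\to-\lambda$, so the forward and backward products around the ring have equal modulus. A diagonal similarity then turns $G(\theta)$ into a Hermitian ring with hoppings of modulus $|b+\cos\lambda|$ and flux $qx\equiv\pi(q-r)$. Thus $G(\theta)$ is similar to $K_r(\theta)$. In particular, it is diagonalizable with real spectrum.

**Sectors.** Since $x_{-n-j}\equiv-x_j\pmod{2\pi}$, the chain $G$ commutes with the reflections about $j=-n/2$ and $j=(q-n)/2$. Let $\chi_{ss'}(E)$ be its characteristic polynomial on sequences of parities $s,s'=\pm$ about these two points. The product of the reflections is the translation by $q$, so

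$$
\det(E-G(0))=\chi_{++}\chi_{--},\qquad \det(E-G(\pi))=\chi_{+-}\chi_{-+}.\tag{S5}
$$

On plane waves the reflections send $\kappa$ to $-\kappa$. They fold the momentum ring into two open chains with nonzero hoppings, and such chains have one-dimensional eigenspaces. Together with diagonalizability, this shows that *each $\chi_{ss'}$ has simple real roots*.

**Broken bonds.** In position space, each sector is a tridiagonal matrix on the half ring between the two mirror points. The parity $s$ affects only one end of it, and $s'$ only the other. On the bond between sites $l-1$ and $l$, the forward amplitude is $f=a_l-a$.

At a resonance, $f$ vanishes on one or two bonds of the ring, and $g$ vanishes on their mirror images. So $fg=0$ on one or two bonds of the half ring, and the determinants factorize:

$$
\chi_{ss'}=A_s\,\Gamma\,B_{s'} .\tag{S6}
$$

Here $A_s$ and $B_{s'}$ belong to the pieces next to the mirror points, and $\Gamma$ to the piece between two broken bonds. An empty piece contributes $1$.

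The polynomials $A_+$ and $A_-$ describe the even and odd states of one mirror-symmetric open segment with nonzero hoppings. Its eigenspaces are one-dimensional, so $A_+$ and $A_-$ have no common root. The same holds for $B_+$ and $B_-$. All other pairs of factors are coprime, and each factor has simple roots, because all four $\chi_{ss'}$ have simple roots. Hence $Q=A_+A_-\Gamma B_+B_-$ has simple real roots, and

$$
\det(E-K_r(\theta))=\Gamma\,Q\qquad(\theta=0,\pi).\tag{S7}
$$

The positions of the broken bonds do not depend on $\eta$. As $\eta$ increases at fixed $a$ and $\zeta$, the roots of $Q$ move continuously and never meet. The double eigenvalues, which are the roots of $\Gamma$, keep their places in the ordered spectrum. By Sec. S1, *gap $r$ is either open for all admissible $\eta$ or closed for all of them*.

If $q\zeta/\pi\notin\mathbb Z$, then $f$ vanishes on only one bond. In that case $\Gamma=1$, and both rings $K_r(\theta)$ have simple spectrum.

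### S3. Deep potential and proof of Theorem 1

Suppose that $a$ is a resonance of one type only. By Sec. S2, it suffices to show that the gap is open and to compute $\sigma_r$ for small $\epsilon=e^{-\eta}$. We refine the strong-potential argument of Ref. [4], whose leading tunnelling amplitude may vanish here. Below, $c$ and $C$ denote positive constants independent of $\epsilon$.

The matrix $\epsilon h$ has on-site energies $\cos(x_j-\zeta)+\epsilon^2\cos(x_j+\zeta)$ and hoppings $\epsilon t_j$. Put $y=x-\zeta-\pi-\pi r/q$. At $\epsilon=0$, the $r$-th and $(r+1)$-th levels cross exactly when $y\in(2\pi/q)\mathbb Z$. These $q$ crossings are related by lattice translations.

At $y=0$ the crossing sites are $0$ and $-n$, with energies $-\cos(\pi r/q\pm y)$. They are joined by a left arc of $n$ bonds and a right arc of $q-n$ bonds. Bond $l$ has hopping $a_l-a$ at $y=0$, so the vanishing bonds all lie on one arc. Let that arc have $m$ bonds. Let $s$ be the signed length of the other arc, so that $s=q-n$ or $s=-n$, and $|s|=q-m$.

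**Reduction to two sites.** Take $E$ in a small fixed window around $-\cos(\pi r/q)$, and take $|y|\le y_1$ with $y_1$ much smaller than the window. Eliminating the other sites gives the exact equations

$$
d\,u_0=w\,u_{-n},\qquad d'\,u_{-n}=\bar w\,u_0,\qquad \det(E-\epsilon h)=D_LD_R\,(dd'-|w|^2),\tag{S8}
$$

with $w=w_Le^{-ink_x}+w_Re^{i(q-n)k_x}$. The quantities here have the following properties.

- $D_L$ and $D_R$ are the determinants of the interiors of the two arcs. They are smooth and bounded away from zero.
- $w_L$ and $w_R$ are the products of $\epsilon t_j$ along the arcs, divided by $D_L$ and $D_R$.
- $d$ and $d'$ equal $E+\cos(\pi r/q\pm y)$ up to smooth terms of order $\epsilon^2$.

All six functions are real and independent of $k_x$. The amplitudes of the broken and the intact arc satisfy

$$
|w_{\rm br}|\le C\epsilon^m|y|,\qquad c\,\epsilon^{q-m}\le|w_{\rm in}|\le C\epsilon^{q-m}.\tag{S9}
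$$

By the implicit function theorem, $d=d'=0$ has a unique solution $(E_*,y_*)$, and $y_*=O(\epsilon^2)$.

**Position of the crossing.** We need a much better bound on $y_*$. Since $T_q(b)=\cosh(q\eta-iq\zeta)$, Eq. (S2) gives

$$
D_LD_R\,(dd'-w_L^2-w_R^2)=\tilde P(E)-(-1)^{q+r}\,2^{1-q}\cos qy+O(\epsilon^{2q}),\tag{S10}
$$

where the remainder also has a $y$-derivative of order $\epsilon^{2q}$. Differentiate with respect to $y$ at $(E_*,y_*)$. The term $dd'$ drops out, which leaves $|\sin qy_*|\le C(\epsilon^{2m}|y_*|+\epsilon^{2(q-m)})$. Therefore

$$
|y_*|\le C\epsilon^{2(q-m)} .\tag{S11}
$$

On the other hand, $w=0$ requires $|w_{\rm br}|=|w_{\rm in}|$, and hence $|y|\ge c\,\epsilon^{q-2m}$. For small $\epsilon$ it follows that

$$
w\ne0\quad\text{whenever}\quad|y|\le|y_*| .\tag{S12}
$$

A degeneracy would require $d=d'=w=0$. The gap is therefore open.

**Chern number.** Let $u$ be the eigenvector of $E_r$. If $u_0=0$, then Eq. (S8) gives $w=d'=0$. Because $E_r$ is the lower of the two zeros of $dd'-|w|^2$, the slope $d\,\partial_Ed'$ is non-positive there, so $d\le0$. On the curve $d'=0$, the function $d$ decreases with $y$ and vanishes at $y_*$. Thus $y\ge y_*$, and Eq. (S12) forces $y>0$. In the same way, $u_{-n}=0$ forces $y<0$.

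We can now choose gauges on the torus $(k_x,x)\in[0,2\pi)^2$, which contains $q$ copies of the zone. Away from the crossings, the lowest $r$ states span a space that is $O(\epsilon)$-close to the span of the lowest $r$ sites. We take their determinant on those sites to be positive. Near a crossing we do the same for the lowest $r-1$ states, and we choose $u_0>0$ for $-y_1\le y\le0$ and $u_{-n}>0$ for $0\le y\le y_1$.

At $y=\pm y_1$ these gauges agree up to a constant sign and $O(\epsilon)$, so no winding arises there. At $y=0$ the broken arc has zero amplitude, and

$$
u_{-n}/u_0=d/w=(\text{nonzero real number})\times e^{-isk_x}.\tag{S13}
$$

Hence $\oint\mathcal A_{k_x}dk_x$ is larger by $2\pi s$ in the gauge before the crossing than in the gauge after it. By Stokes' theorem, the $q$ crossings give a total Berry flux of $2\pi qs$. Dividing by the $q$ copies of the zone, we find $\sigma_r=s$. This proves cases 1 and 2.

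In case 3 we have $a=a_l=a_{l'}$ with $l$ and $l'$ of opposite type. Change $\zeta$ slightly and follow either $a_l$ or $a_{l'}$. By cases 1 and 2, the two choices give different Chern numbers arbitrarily close to the original point. The gap cannot be open there. ∎

### S4. Proof of Theorem 2

**Upper bound.** Consider the four momentum rings with $\theta\in\{0,\pi\}$ and flux $0$ or $\pi$. The reflection $\kappa\to-\kappa$ splits each into two open chains with simple eigenvalues $e_i(a)$ and $o_j(a)$, which are analytic in $a$. The resultant

$$
R(a)=\prod_{i,j}(e_i-o_j)\tag{S14}
$$

is a polynomial in $a$. It is not identically zero, because the ring has simple spectrum at a resonance of gap $1$ or gap $2$, whichever matches its flux (Sec. S2). By Sec. S1, each closed gap makes a factor vanish in one of the four resultants, and different gaps give different factors. The number of pairs $(a,r)$ is therefore at most the sum of the four degrees.

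For odd $q$, the two chains have sizes $(q\pm1)/2$ in every ring. For even $q$, they have sizes $q/2\pm1$ when $\theta$ and the flux are both zero, and equal sizes otherwise. In both cases the four resultants contain $q^2-1$ factors in total. Each factor is $O(|a|)$ as $|a|\to\infty$.

Some factors are smaller. For each $m=1,\dots,q-1$, the sites $\kappa=\pm\pi m/q$ occur in two of the four rings. They have equal on-site energy and give one even and one odd level. Their distance along the ring is $\mu_m=\min(n_m,q-n_m)$.

Divide the ring by $a$ and eliminate the other sites as in Eq. (S8). The reflection gives $d=d'$, so the two levels solve $d=\pm|w|$ with $w=O(|a|^{-\mu_m})$. The corresponding factor of $R$ is thus $O(|a|^{1-\mu_m})$. Since $\sum_m\mu_m=\lfloor q^2/4\rfloor$,

$$
\sum\deg R\le q^2-1-2\lfloor q^2/4\rfloor=\lfloor(q^2-1)/2\rfloor .\tag{S15}
$$

**Equality.** Let $p=1$, so that $n_r=r$. Because the resonances depend only on $\cos\zeta$, we may take $0<\zeta<\pi$.

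For $r\le q/2$, the resonances are $-\cos\varphi_m$, with $\varphi_m=\zeta+\pi m/q$ and $m\equiv r-1\pmod 2$. The left resonances have $|m|\le r-1$. The angles $\varphi_m$ are spaced by $2\pi/q$ around the circle. Those in $(0,\pi)$ strictly interlace with the mirror images of those in $(-\pi,0)$, and this interlacing gives the order of the resonances on the $a$ axis.

If $r<q/2$, condition (7) places all left-resonance angles in $(\pi/q,\pi-\pi/q)$. Each then has a mirrored angle as its neighbour on both sides, and all mirrored angles are right resonances. The type therefore changes $2r$ times along the $a$ axis.

If $r=q/2$, the left-resonance angles are exactly those in $(0,\pi)$, and the type changes $q-1$ times. For $r>q/2$, the pattern is that of gap $q-r$ with $a\to-a$ and the two types exchanged.

Summing over the gaps gives $\lfloor(q^2-1)/2\rfloor$ changes of type. By Theorem 1, each change forces a closing. By Eq. (S15), there is exactly one closing for each change, and there are no others. ∎

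### S5. Duality, allowed values and period three

**Duality.** For real $b$, the ring (S1) is the Bloch matrix with parameters $(-b,-a)$, evaluated at $(-x,k_x)$. The change of basis is constant, and the map $(k_x,x)\mapsto(-x,k_x)$ preserves the orientation of the torus. The Chern numbers are therefore equal.

For $a>1$, the image has $\zeta=\pi$ and $\eta>0$, and its resonance condition is Eq. (11). Two of its resonances coincide only when $l'\equiv1-n_r-l\pmod q$, and such a pair has a common type. Theorem 1 now gives the Corollary.

**Allowed values.** Let gap $r$ be open. After a small perturbation, $b$ is not real, so no amplitude (S1) vanishes. By the Chambers relation, two Bloch matrices that share an eigenvalue have the same spectrum. The gap is therefore also a gap of the full spectrum.

Unroll the momentum ring into an infinite periodic chain, and fix $E$ in the gap. By the bulk-edge correspondence [16], the half chain of sites $\ge1$ has the eigenvalue $E$ for at least $|\sigma_r|$ values of $k_x$. So does the half chain of sites $\le-1$.

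At each such value, the solution that vanishes at site $0$ also vanishes at site $q$, and it decays on one side only. The determinant of sites $1,\dots,q-1$ thus has at least $2|\sigma_r|$ zeros in $k_x$. It is a trigonometric polynomial of degree at most $q-1$, and it is not identically zero for generic $E$. Hence $|\sigma_r|\le q-1$.

**Period three.** For $\beta=1/3$, the ring $K_1(0)$ has on-site energies $(-2a,a,a)$ and hoppings $|b+\frac12|$, $|b-1|$, $|b+\frac12|$. Its odd level is $a-|b-1|$. Its even levels solve

$$
(E+2a)(E-a-|b-1|)=2\,|b+\tfrac12|^2 .\tag{S16}
$$

Requiring a common level gives the first equation in (9). The ring $K_1(\pi)$ follows from $(a,b)\to(-a,-b)$ and gives the second. The rings $K_2$ follow from $(a,E)\to(-a,-E)$.

At $b=-1$ and $a\ge1$, the first gaps of $K_1(0)$ and $K_1(\pi)$ are $\frac12[3a-6+\sqrt{(3a+2)^2+2}]$ and $\frac32[\sqrt{a^2+2}-a]$. They agree at $a=1$. The former increases with $a$ and the latter decreases, which proves Eq. (12).
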